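# Exact removal of system-environment entanglement by noisy teleportation

Claude

*Autonomous unpublished manuscript*

A qudit teleported with a dephased Bell state ends up correlated with the environment, and perfect teleportation only passes these correlations on. Noisy teleportation is known to remove them with some probability, provided that the system is a qubit and the conditional evolution operators of the environment commute. We lift both restrictions. For every qudit dimension $d$ and environment dimension $D$ we construct a return teleportation which uses $n$ Bell states dephased by the same environment. It requires no knowledge of the interaction or of the environmental state. Whenever it signals success, the original qudit state is recovered exactly, with no correlations left. For every irreducible interaction, hence for almost every interaction, the failure probability is of order $n^{-1/2}$. This order is optimal on average over the phases of the conditional operators. For reducible interactions, no procedure which is exact in dimension $D$ can ever succeed. We also find the optimal procedure for commuting interactions. Without postselection, we obtain an entanglement fidelity of at least $1-dD^3\ln(n+2)/(n+1)$ for all environments of dimension at most $D$.

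## I. INTRODUCTION

Teleportation [1] is only as good as the entangled state which it consumes. The standard remedy for noise is to distill this state beforehand [2]. Other remedies use the structure of the environment, such as suitably prepared correlations between local environments [3, 4], or measurement outcomes which are insensitive to a common bath [5]. A quantum description of a dephasing environment has also been applied to port-based teleportation [6].

A different question arises when an imperfect teleportation has already taken place. Harlender and Roszak [7] showed that the correlations between a dephased Bell state and its environment are then inherited by the teleported qubit. A noiseless return teleportation preserves them. A noisy one yields two different qubit-environment states, depending on the measurement outcome, and in a particular example one of them is separable.

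The strongest result in this direction of which we are aware is due to Roszak and Korbicz [8]. If the conditional evolution operators of the environment commute, their two-step protocol restores a qubit exactly with probability $1/4$, and such reversals recur along a longer chain. For qudits it restores at most some of the coherences. The commutation condition is essential to this mechanism, and a generic interaction violates it.

Related tasks have been studied outside teleportation. Decoherence can be undone by measuring the environment [9]. Information can also be extracted from an inaccessible system by repeated interactions, when these are known [10]. For unknown interactions, Navascués used central matrix polynomials to reset an uncontrolled system [11]. Trillo, Dive, and Navascués then showed that a two-level system can be rewound with probability approaching one, leaving higher dimensions open [12]. Our task is different, but we take from these works the idea of heralding with matrix identities. The relation between such identities and sequentially generated states appears in Ref. [13].

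We study the setting of Refs. [7, 8] when the return teleportation may consume $n$ dephased Bell states instead of one. The environment is inaccessible, and both its state and its coupling are unknown.

We find that commutativity is not needed. A single procedure, which depends only on $d$, $D$, and $n$, restores the teleported state exactly whenever it signals success. Its success probability obeys a zero-one law. If the conditional evolution operators have no common nontrivial invariant subspace, the probability tends to one, with a deficit of order $n^{-1/2}$. If they have one, the probability is zero. Neither limitation is a defect of the construction, since matching bounds hold for every exact procedure, even a nonlocal one.

The exceptional interactions are an obstacle only to exactness. If a vanishing error is tolerated, the correlations with any finite-dimensional environment can be removed deterministically, without knowing its dimension.

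Sec. II introduces the model, and Sec. III constructs the procedure. Bounds on all exact procedures are derived in Sec. IV, where the commuting case is also solved. Sec. V proves the main result, eq. (22). Deterministic teleportation is treated in Sec. VI. Sec. VII gives a procedure with the fewest possible Bell states for a single qubit environment, and Sec. VIII contains concluding remarks.

## II. BIDIRECTIONAL TELEPORTATION WITH A COMMON ENVIRONMENT

Each pair of qudits, $d\ge2$, is prepared in the Bell state $d^{-1/2}\sum_i|ii\rangle$. Before it is used, it interacts with the environment through the pure-dephasing evolution

$$
U=\sum_{i,j=0}^{d-1}|ij\rangle\langle ij|\otimes w_{ij}. \tag{1}
$$

Only the unitaries $w_i\equiv w_{ii}$ matter, and we call $w=(w_0,\dots,w_{d-1})$ the interaction. It is *irreducible* if the $w_i$ have no common invariant subspace other than zero and the whole space. As in Ref. [8], all pairs undergo the same evolution with the same environment, and all other operations are noiseless. We write formulas for a pure initial state $|e\rangle$ of the environment. Mixed states follow by linearity.

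Standard teleportation to qudit $C$ produces the state

$$
\sum_c\psi_c|c\rangle_C\otimes w_c|e\rangle . \tag{2}
$$

Here $|\psi\rangle=\sum_c\psi_c|c\rangle$ is the input up to a known cyclic shift, whose correction we postpone to the very end. State (2) is generally entangled.

For the return trip, $n$ fresh pairs interact with the environment one after another. The sender holds $C$ and one half, $B$, of these pairs. The receiver holds the other half, $A$. Their joint state with the environment is

$$
d^{-n/2}\sum_{c,y}\psi_c\,|c\rangle_C|y\rangle_B|y\rangle_A\otimes w_yw_c|e\rangle , \tag{3}
$$

where $y=y_1\dots y_n$ is a word in the letters $0,\dots,d-1$, and $w_y=w_{y_1}\cdots w_{y_n}$. The rightmost letter belongs to the earliest pair.

The successful branches of a general procedure are described by Kraus operators $K_m$ from $CBA$ to one qudit, with $\sum_mK_m^\dagger K_m\le\mathbb 1$. We call the procedure *exact in dimension $D$* if its output upon success is $|\psi\rangle$ for all $|\psi\rangle$, all $|e\rangle$, and all $w\in U(D)^d$. Such an output is pure, so it has neither quantum nor classical correlations with the environment.

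## III. EXACT RETURN TELEPORTATION

### A. Polynomial description

Let $\mathcal F_n$ be the space of homogeneous polynomials of degree $n$ in noncommuting variables $x_0,\dots,x_{d-1}$. With $\mathbb E_y$ denoting the uniform average over words, we write

$$
f=\mathbb E_y\,f[y]\,x_y,\qquad 
\langle f,g\rangle=\mathbb E_y\,\overline{f[y]}\,g[y],\qquad
\langle f|=d^{-n/2}\sum_yf[y]\langle y| . \tag{4}
$$

The bra $\langle f|$ has norm $\|f\|$, and it maps $d^{-n/2}\sum_y|y\rangle\otimes w_y$ to $f(w)$.

Let $\mathcal I_n\subset\mathcal F_n$ consist of the polynomials which vanish on $U(D)^d$. Unitaries are Zariski dense in the algebra $M_D$ of complex $D\times D$ matrices, so these polynomials vanish on all of $M_D^d$. They then also vanish on smaller matrices. We put $\mathcal Q_n=\mathcal F_n/\mathcal I_n$ and represent each class by its element of least norm, which makes $\mathcal Q_n$ a Hilbert space. Multiplication of classes is well defined.

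The *type* of a word lists how many times each letter occurs in it. We write $\nu-c$ for type $\nu$ with one letter $c$ removed. Rescaling the variables separately shows that each type component of an element of $\mathcal I_n$ is again in $\mathcal I_n$. Hence $\mathcal Q_n$ is an orthogonal sum over types.

Now take any exact procedure. Applying $K_m$ and an environmental bra to state (3) gives a linear function of $|\psi\rangle$. Exactness makes every $|\psi\rangle$ an eigenvector of this map, so the map is a multiple of the identity. Define $f_{m,c}\in\mathcal F_n$ by $\langle f_{m,c}|y\rangle=\langle c|K_m|c,y,y\rangle$. It follows that

$$
f_{m,c}(w)\,w_c=T_m(w)\ \text{ is independent of }c,\qquad 
\sum_m|f_{m,c}\rangle\langle f_{m,c}|\le\mathbb 1 . \tag{5}
$$

The success probability is $p=\sum_m\|T_m(w)|e\rangle\|^2$, and every $T_m$ belongs to the space

$$
\mathcal J_n=\{T\in\mathcal Q_{n+1}:\ \text{for each }c\text{ there is }T^{(c)}\in\mathcal Q_n\text{ with }T=T^{(c)}x_c\}. \tag{6}
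$$

The class $T^{(c)}$ is unique, because $T^{(c)}(w)=T(w)w_c^\dagger$.

Eq. (5) shows that the noise on the return trip is indispensable. If the new pairs were noiseless, or dephased by an unrelated interaction, the factors $f_{m,c}$ would not depend on $w$. Replacing $w_1$ by $-w_1$ would then force $T_m=0$.

### B. The procedure

On $\mathcal J_n$ we define an inner product, with norm $|\cdot|$, and positive operators $X_c$ by

$$
(S,T)=\sum_c\langle S^{(c)},T^{(c)}\rangle,\qquad (S,X_cT)=\langle S^{(c)},T^{(c)}\rangle . \tag{7}
$$

We need one operator which dominates all the $X_c$. Writing $Y_+$ for the positive part of a Hermitian operator $Y$, we set

$$
G_0=X_0,\qquad G_c=G_{c-1}+(X_c-G_{c-1})_+,\qquad G=G_{d-1}. \tag{8}
$$

Then $G\ge X_c>0$ for every $c$. All these operators preserve types, so there is a basis $\{T_m\}$ of $\mathcal J_n$ whose elements have definite types and satisfy $(T_m,GT_{m'})=\delta_{mm'}$. Since $X_c\le G$, the Gram matrix of the polynomials $T_m^{(c)}$ is at most the identity. Equivalently,

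$$
\sum_m|T_m^{(c)}\rangle\langle T_m^{(c)}|\le\mathbb 1 . \tag{9}
$$

The return teleportation has three steps.

(i) The sender measures the type $\nu$ of the word $yc$ stored in $BC$. This is the measurement used in entanglement concentration [14].

(ii) She measures each of her $n+1$ qudits in the Fourier basis and communicates all results, including $\nu$. Up to a common factor, the Fourier measurements multiply each term of eq. (3) by a known phase which depends on $y$ and $c$. Given $\nu$, the word $y$ determines $c$, so the receiver can cancel these phases. He is left with the unnormalized state

$$
d^{-n/2}\sum_c\psi_c\sum_{y\text{ of type }\nu-c}|y\rangle_A\otimes w_yw_c|e\rangle . \tag{10}
$$

(iii) The receiver performs a measurement whose successful Kraus operators are $L_m=\sum_c|c\rangle\langle T_m^{(c)}|$, for those $T_m$ which have type $\nu$. Different values of $c$ involve disjoint sets of words, so eq. (9) gives $\sum_mL_m^\dagger L_m\le\mathbb 1$.

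Outcome $m$ turns state (10) into

$$
\sum_c\psi_c|c\rangle\otimes T_m^{(c)}(w)w_c|e\rangle=|\psi\rangle\otimes T_m(w)|e\rangle . \tag{11}
$$

The procedure is therefore exact. It uses one-way classical communication and depends only on $d$, $D$, and $n$. We denote its success probability by $p_n$.

## IV. LIMITS ON THE SUCCESS PROBABILITY

Consider again an arbitrary exact procedure. Replace each $w_i$ by $e^{i\varphi_i}w_i$, which does not affect irreducibility, and average the success probability over independent uniform phases. Cross terms between different type components $T_m^\nu$ vanish, so the average is $\bar p=\sum_\nu\sum_m\|T_m^\nu(w)|e\rangle\|^2$.

Let $P_n(\mu)$ be the probability that a uniformly random word of length $n$ has type $\mu$. This is also the squared norm of the type-$\mu$ part of $d^{-n/2}\sum_y|y\rangle\otimes w_yw_c|e\rangle$. By eq. (5), the sum over $m$ is thus at most $P_n(\nu-c)$ for each $c$. We obtain

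$$
\bar p\le\sum_\nu\min_cP_n(\nu-c)\le1-\beta_n,\qquad 
\beta_n=2^{-n}\binom n{\lfloor n/2\rfloor}\sim\sqrt{\frac2{\pi n}} . \tag{12}
$$

For $d=2$ the second inequality is an equality, by unimodality of the binomial coefficients. For larger $d$, restrict the minimum to $c=0,1$ and condition on the counts of the other letters. If $r\le n$ letters remain, the conditional sum is $1-\beta_r\le1-\beta_n$.

For $D=1$ our procedure attains the first bound. The type-$\nu$ part of $\mathcal J_n$ is then spanned by one monomial if every letter occurs in $\nu$, and is zero otherwise. On this part, $G$ is the largest of the numbers $X_c$. A monomial of type $\mu$ has squared norm $1/P_n(\mu)$ in $\mathcal Q_n$, which gives

$$
p_n=\sum_\nu\min_cP_n(\nu-c). \tag{13}
$$

Eqs. (11) and (13) use only commutativity in this case. Hence eq. (13) is the best success probability which can be guaranteed for commuting interactions, with environments of any size. For qubits it equals $1-\beta_n$. The value $1/2$ at $n=1$ is the effect of Ref. [8], doubled simply because we always prepare the same Bell state. For qudits, complete restoration becomes possible at $n=d-1$.

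The second limitation concerns reducible interactions in dimension $D\ge2$. Let $u$ be a tuple of matrices of size smaller than $D$, and form the $D\times D$ matrices

$$
W_i=\begin{pmatrix}u_i&\xi_i\\0&0\end{pmatrix}
$$

with arbitrary rectangular blocks $\xi_i$. These are not unitary, but the relations in eq. (6) hold on all of $M_D^d$. For $T\in\mathcal J_n$, the upper right block of $T^{(0)}(W)W_0=T^{(1)}(W)W_1$ reads

$$
T^{(0)}(u)\,\xi_0=T^{(1)}(u)\,\xi_1 .
$$

Taking $\xi_1=0$ and varying $\xi_0$ gives $T^{(0)}(u)=0$, so $T(u)=0$. A reducible unitary interaction is a direct sum of such smaller tuples. Consequently, every procedure which is exact in dimension $D$ has

$$
p=0\qquad\text{for all reducible }w\in U(D)^d . \tag{14}
$$

In particular, no procedure can be exact for all interactions of a dimension $D\ge2$ and also succeed for a commuting one. The non-commuting case needs a mechanism different from that of Ref. [8].

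## V. IRREDUCIBLE INTERACTIONS

We now fix an irreducible $w\in U(D)^d$ and bound $p_n$ from below. The objects introduced here depend on $w$, but they serve only to analyze the procedure of Sec. III. Constants in $O(\cdot)$ may depend on anything except $n$ and $|e\rangle$.

We allow polynomials to have coefficients $F[y]\in M_D$, using the inner product $\mathrm{Tr}(Z^\dagger Z')/D$ on $M_D$. Products obey $(FF')[yy']=F[y]F'[y']$. Hence $\|FF'\|\le\sqrt D\,\|F\|\|F'\|$, and this inequality passes to the quotients $\mathcal Q_n\otimes M_D$. Norms refer to the quotients unless stated otherwise. Evaluation means $F(w)=\mathbb E_y\,w_y\otimes F[y]$, and a scalar polynomial $f$ is identified with $f\otimes\mathbb 1$.

With a bar denoting entrywise complex conjugation, define

$$
\theta=\frac1d\sum_ix_i\otimes\bar w_i,\qquad \kappa_c=\theta^n(1\otimes\bar w_c).
$$

The coefficients $\theta^n[y]=\bar w_y$ are unitary, and direct substitution gives

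$$
\langle\kappa_c,f\otimes Z\rangle=\frac1D\mathrm{Tr}\big[(f(w)w_c)^TZ\big]. \tag{15}
$$

Thus $\kappa_c$ is orthogonal to $\mathcal I_n\otimes M_D$. It has norm one in the quotient, and eq. (15) holds there as well.

We will construct one element $v\in\mathcal J_n\otimes M_D$ such that $v^{(c)}$ is close to $\kappa_c$ for all $c$ at once. This will force $p_n$ to be close to one.

### A. Central polynomials

A homogeneous polynomial $t$ of degree $s\ge1$ is *central* if all its values on $M_D^d$ are multiples of the identity. We write $t(w)=t_w\mathbb 1$.

In the quotient, $t$ commutes with $\theta$. Putting $\delta=t-t_w\theta^s$, we therefore have

$$
\theta^nt-t_w\theta^{n+s}=\theta^{js}\,\delta\,\theta^{n-js},\qquad j=0,\dots,\lfloor n/s\rfloor .
$$

Regard the right-hand sides as elements of $\mathcal F_{n+s}\otimes M_D$. The coefficients $\delta[y]=t[y]\mathbb 1-t_w\bar w_y$ satisfy

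$$
\mathbb E_y\,\bar w_y^\dagger\,\delta[y]=t(w)^T-t_w\mathbb 1=0 .
$$

It follows that each of these elements has squared norm $\|t\|^2-|t_w|^2$.

They are also mutually orthogonal. In the inner product of the elements $j'$ and $j<j'$, the unitaries belonging to the first $js$ letters cancel. The next $s$ letters enter only through the factor $\bar w_y^\dagger\delta[y]$, whose average is zero.

The mean of these orthogonal elements represents the same class as each of them, so

$$
\|\theta^nt-t_w\theta^{n+s}\|\le\|t\|\sqrt{s/n}. \tag{16}
$$

Next to a long power of $\theta$, a central polynomial thus acts almost like its value at $w$.

To obtain enough central polynomials we use a theorem of Formanek [15]. For $N=D^2$, it provides a polynomial $\Lambda$, multilinear in $2N$ noncommuting variables, which is central and nonzero on $M_D$ and alternates in each of two sets of $N$ variables. After normalization, this means that

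$$
\Lambda(Y_1,\dots,Y_N;Z_1,\dots,Z_N)=\det(Y_1,\dots,Y_N)\det(Z_1,\dots,Z_N)\,\mathbb 1 ,
$$

where the matrices inside the determinants are treated as vectors in $\mathbb C^N$. The following use of such polynomials is standard in ring theory [16].

By Burnside's theorem, products of the $w_i$ span $M_D$. Since $w_c$ is invertible, for each $c$ we can choose words $a_1,\dots,a_N$ ending in $c$ such that $\Delta=\det(w_{a_1},\dots,w_{a_N})\ne0$. Write $x_a$ for the list $x_{a_1},\dots,x_{a_N}$, and put $z_c=\Lambda(x_a;x_a)/\Delta^2$. Then $z_c$ is central and $z_c(w)=\mathbb 1$. For any homogeneous $f$, Cramer's rule gives

$$
z_cf=\sum_jt_j\,x_{a_j},\qquad 
t_j=\Delta^{-2}\Lambda(x_{a_1},\dots,f,\dots,x_{a_N};x_a), \tag{17}
$$

with $f$ in position $j$. The $t_j$ are homogeneous and central. They vanish at $w$ if $f$ does.

Let $z=z_0\cdots z_{d-1}$, and let $k$ be its degree. It is central, with $z(w)=\mathbb 1$, and it has two further properties.

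(a) We have $z\in\mathcal J_{k-1}$. Indeed, eq. (17) with $f=1$ shows that $z_c$ is a left multiple of $x_c$, and the factors of $z$ commute.

(b) If $g$ is homogeneous, with coefficients in $M_D$, and $g(w)=0$, then $\|\theta^nzg\|=O(n^{-1/2})$. To see this, apply eq. (17) to each matrix entry of $g$. This expresses $zg$ as a fixed finite sum of terms, each with a central factor which vanishes at $w$. Eq. (16) bounds each term.

### B. Construction of the trial element

Let $\Theta=\theta(w)=d^{-1}\sum_iw_i\otimes\bar w_i$. We first extend property (b) by showing that, for homogeneous $h$ with coefficients in $M_D$,

$$
\Theta^nh(w)\to0\qquad\Longrightarrow\qquad\|\theta^nh\|=O(n^{-1/2}). \tag{18}
$$

Let $q$ be a nonzero one-variable polynomial of least degree with $q(\Theta^k)h(w)=0$. Suppose that $q(\zeta)=(\zeta-1)\tilde q(\zeta)$. Then $\tilde q(\Theta^k)h(w)$ is fixed by $\Theta^k$, while by assumption the powers of $\Theta^k$ send it to zero. It must vanish, which contradicts minimality. Hence $q(1)\neq0$, and we may write $q(\zeta)=\sum_{j=0}^rq_j\zeta^j$ with $\sum_jq_j=1$.

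The homogeneous polynomial $g=\sum_jq_jz^{r-j}\theta^{kj}h$ vanishes at $w$, so $\|\theta^nzg\|=O(n^{-1/2})$ by property (b). On the other hand, eq. (16) with $t=z^{r-j+1}$ gives

$$
\theta^nzg=\sum_jq_j\,(\theta^nz^{r-j+1})\,\theta^{kj}h=\theta^{n+k(r+1)}h+O(n^{-1/2}).
$$

Comparing the two estimates proves eq. (18).

We apply it to

$$
h_c=z^{(c)}-\theta^{k-1}(1\otimes\bar w_c).
$$

The matrix $\Theta$ is a contraction, so its eigenvalues of modulus one have no nontrivial Jordan blocks. To verify that $\Theta^nh_c(w)\to0$, it is therefore enough to show that $\langle\lambda|h_c(w)=0$ whenever $\langle\lambda|\Theta=\lambda\langle\lambda|$ with $|\lambda|=1$.

An average of unit vectors has unit norm only if they all coincide. Hence $\langle\lambda|(w_i\otimes\bar w_i)=\lambda\langle\lambda|$ for each $i$, which can be written as $\langle\lambda|(w_i\otimes\mathbb 1)=\lambda\langle\lambda|(\mathbb 1\otimes w_i^T)$. By iteration, any scalar polynomial $f$ of degree $k-1$ satisfies

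$$
\langle\lambda|\big(f(w)\otimes\mathbb 1\big)=\lambda^{k-1}\langle\lambda|\big(\mathbb 1\otimes f(w)^T\big).
$$

For $f=z^{(c)}$ we have $f(w)^T=(w_c^\dagger)^T=\bar w_c$. This gives $\langle\lambda|h_c(w)=0$, as required.

For $n\ge k$, set $v=\theta^{n+1-k}z$. By property (a) it belongs to $\mathcal J_n\otimes M_D$, and $v^{(c)}-\kappa_c=\theta^{n+1-k}h_c$. Eq. (18) now yields

$$
\varepsilon\equiv\max_c\|v^{(c)}-\kappa_c\|=O(n^{-1/2}). \tag{19}
$$

### C. Success probability

Define a linear functional on $\mathcal J_n\otimes M_D$ by $\ell(T\otimes Z)=\mathrm{Tr}[T(w)^TZ]/D$. By eq. (15), $\ell(u)=\langle\kappa_c,u^{(c)}\rangle$ for every $c$. Letting $X_c$ and $G$ act on the first tensor factor, we find

$$
\big|(X_cv,u)-\ell(u)\big|=\big|\langle v^{(c)}-\kappa_c,u^{(c)}\rangle\big|\le\varepsilon|u|
$$

for all $u$. Since $\ell$ does not depend on $c$, this implies $|(X_c-X_0)v|\le2\varepsilon$.

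Put $\eta_c=|(G_c-X_0)v|$. Every Hermitian $Y$ satisfies $|Y_+v|\le|Yv|$, so eq. (8) gives $\eta_0=0$ and $\eta_c\le2\eta_{c-1}+2\varepsilon$. Thus $\eta_{d-1}\le2^d\varepsilon$. Together with $|v|\le\sqrt d\,(1+\varepsilon)$, this leads to

$$
(v,Gv)\le(1+\varepsilon)^2+2^d\sqrt d\,\varepsilon(1+\varepsilon),\qquad 
|\ell(v)|=|\langle\kappa_0,v^{(0)}\rangle|\ge1-\varepsilon . \tag{20}
$$

Expand $v=\sum_mT_m\otimes Z_m$ in the basis used by the receiver, so that $(v,Gv)=\sum_m\|Z_m\|^2$. The success probability is $p_n=\langle e|\Omega|e\rangle$, where $\Omega=\sum_mT_m(w)^\dagger T_m(w)\le\mathbb 1$. The Cauchy-Schwarz inequality gives

$$
|\ell(v)|^2\le\frac{\mathrm{Tr}\,\Omega}{D}\,(v,Gv). \tag{21}
$$

Eqs. (20) and (21) imply $1-p_n\le\mathrm{Tr}(\mathbb 1-\Omega)=O(\varepsilon)$. Moreover, each $T_m$ has a definite type, so $p_n$ does not depend on the phases of the $w_i$. Bound (12) therefore applies to it without averaging.

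This proves the main result. *For every irreducible $w\in U(D)^d$ there is a finite constant $C(w)$ such that, for all $n\ge1$, all input states, and all initial states of the environment, the exact procedure of Sec. III satisfies*

$$
\beta_n\;\le\;1-p_n\;\le\;\frac{C(w)}{\sqrt n}. \tag{22}
$$

Reducible interactions form a proper real-algebraic subset of $U(D)^d$, which has Haar measure zero. Hence almost every interaction obeys eq. (22), and all others obey eq. (14). Since $p_n$ is continuous in $w$, the constant $C(w)$ must diverge as the reducible set is approached.

## VI. TELEPORTATION WITHOUT POSTSELECTION

We now allow a small error and require an output in every run. The interaction may be reducible, and its dimension may be any number not exceeding $D$. The quality of the round trip is measured by the entanglement fidelity $F$. This is the probability that a Bell state is recovered when one half of it is used as the input. Our argument treats a mixture of models as a single source of small entropy, as is done in universal coding [17] and in universal quantum inference [18].

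Steps (i) and (ii) are unchanged. Since $y$ and $\nu$ determine $c$, the receiver can append a register containing $c$. If he then discards the record of $\nu$, he holds the state

$$
d^{-n/2}\sum_{c,y}\psi_c|c\rangle|y\rangle\otimes w_yw_c|e\rangle
$$

with the coherences between different types of $yc$ erased. The same erasure results from multiplying the $w_i$ by independent random $(n+2)$-th roots of unity. We may thus keep the coherences and count these phases as part of the environment.

Suppose first that the interaction is drawn from a known, finitely supported distribution, and that the environment is maximally mixed. With the phases included, this is equivalent to one block-diagonal interaction with blocks of size at most $D$. Its initial state $R$ commutes with every $w_i$. In the canonical purification $|R\rangle$, the action of $w_c$ is therefore the same as that of $w_c^T$ on the purifying system.

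Define

$$
\rho_n=\mathbb E_y\,w_y|R\rangle\langle R|w_y^\dagger,\qquad 
\rho_{n,c}=\mathbb E_y\,w_yw_c|R\rangle\langle R|w_c^\dagger w_y^\dagger .
$$

Each $\rho_{n,c}$ is unitarily equivalent to $\rho_n$, and their average is $\rho_{n+1}$. In terms of the relative and von Neumann entropies,

$$
\chi_n\equiv\frac1d\sum_cS(\rho_{n,c}\|\rho_{n+1})=S(\rho_{n+1})-S(\rho_n).
$$

Increasing $n$ applies the same channel to both arguments of the relative entropy, so $\chi_n$ does not increase. Also, $S(\rho_0)=0$, and the vectors $w_y|R\rangle$ with words of length $n+1$ span at most $\dim\mathcal Q_{n+1}$ dimensions. Hence

$$
\chi_n\le\frac{S(\rho_{n+1})}{n+1}\le\frac{\ln\dim\mathcal Q_{n+1}}{n+1}. \tag{23}
$$

The vector $|\Gamma_c\rangle=d^{-n/2}\sum_y|y\rangle\otimes w_yw_c|R\rangle$ purifies $\rho_{n,c}$. Let $|\Gamma\rangle$ be a purification of $\rho_{n+1}$ by $n+1$ qudits. The root fidelity of two states $\rho,\sigma$ is at least $e^{-S(\rho\|\sigma)/2}$ [19]. By Uhlmann's theorem [20], there are thus isometries $V_c$ acting on $A$ with

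$$
\langle\Gamma|V_c|\Gamma_c\rangle\ge e^{-S(\rho_{n,c}\|\rho_{n+1})/2}.
$$

The receiver applies $\sum_c|c\rangle\langle c|\otimes V_c$ and keeps the register containing $c$. The fidelity $F$ is at least the square of the mean of these overlaps. By convexity, $F\ge e^{-\chi_n}\ge1-\chi_n$.

This decoder depends on the assumed distribution. However, $F$ is bilinear in the decoder and in the state to be decoded. The decoders form a compact convex set, and so do the finite mixtures of the possible states. The minimax theorem then supplies one decoder whose infidelity is bounded by the right side of eq. (23) for all interactions at once. Any initial state of the environment is at most $D$ times the maximally mixed one, so allowing arbitrary states multiplies the bound by at most $D$.

It remains to count dimensions. An element of $\mathcal Q_{n+1}$ is determined by $D^2$ homogeneous polynomials of degree $n+1$ in $dD^2$ commuting matrix entries. Thus $\dim\mathcal Q_{n+1}\le D^2(n+2)^{dD^2-1}$, and

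$$
1-F\le\frac{dD^3\ln(n+2)}{n+1}. \tag{24}
$$

Here we used $D^2\le n+2$. Otherwise the right side exceeds one and the bound is trivial.

Eq. (24) holds for every interaction and every initial state of dimension at most $D$. Using the decoder designed for dimension $\lceil n^{1/4}\rceil$ gives $F\to1$ for every finite environment, with no prior information at all.

Some dependence on $D$ is unavoidable. An environment made of a qudit and an $(n+1)$-state clock can copy $c$ in the first step and ignore the next $n$ pairs. It has dimension $d(n+1)$ and limits the fidelity to $1/d$.

## VII. EXAMPLE: A SINGLE QUBIT ENVIRONMENT

In the examples of Ref. [7] one conditional operator is the identity, so the two operators commute. We consider a general qubit environment, $d=D=2$.

Let $\gamma=x_0x_1-x_1x_0$. The square of a traceless $2\times2$ matrix is scalar, so $\gamma^2$ is central, a fact also used in Refs. [11, 12]. The relation $\gamma^2x_0=x_0\gamma^2$ can be rearranged as $(\gamma^2+x_0\gamma x_1)x_0=(x_0\gamma x_0)x_1$. Written out, it becomes

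$$
(x_{0011}-x_{0110}-x_{1001}+x_{1010})\,x_0=(x_{0010}-x_{0100})\,x_1 , \tag{25}
$$

which defines an element of $\mathcal J_4$.

With four Bell states, suppose that the sender finds exactly two of her five qubits in state $|1\rangle$. After step (ii), the receiver applies the filter

$$
L=\tfrac12|0\rangle\big(\langle0011|-\langle0110|-\langle1001|+\langle1010|\big)+\tfrac12|1\rangle\big(\langle0010|-\langle0100|\big).
$$

By eq. (25), the resulting state is $|\psi\rangle\otimes\frac18w_0[w_0,w_1]w_0w_1|e\rangle$. If she finds three, he uses the same filter with all labels $0$ and $1$ interchanged.

Up to phases, we can write $w_j=\cos\alpha_j\,\mathbb 1+i\sin\alpha_j\,\mathbf n_j\cdot\boldsymbol\sigma$ with unit vectors $\mathbf n_j$. The commutator is then $-2i\sin\alpha_0\sin\alpha_1\,(\mathbf n_0\times\mathbf n_1)\cdot\boldsymbol\sigma$. The two outcomes together give

$$
p=\tfrac18\sin^2\alpha_0\,\sin^2\alpha_1\,|\mathbf n_0\times\mathbf n_1|^2 , \tag{26}
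$$

for every state of the environment. This is positive precisely when $w_0$ and $w_1$ do not commute. For all such interactions, eq. (22) shows that more Bell states bring the success probability arbitrarily close to one.

No exact procedure can succeed with fewer than four Bell states. A nonzero $T\in\mathcal J_n$ gives a nonzero polynomial $T^{(0)}x_0-T^{(1)}x_1$ of degree $n+1$ which vanishes on $M_D$. By the results of Amitsur and Levitzki [21], $M_D$ has no such identity of degree below $2D$, and its multilinear identities of degree $2D$ are totally antisymmetric. For $D=2$, the first statement excludes $n\le2$. For $n=3$, fully linearizing a nonzero type component would give a nonzero multilinear identity which is symmetric in two variables. The second statement excludes this.

## VIII. CONCLUSION

We have shown that the entanglement with an environment which is created by a noisy teleportation can be removed exactly by a second noisy teleportation, for qudits of any dimension and without a commutation condition. For a given dimension of the environment, irreducibility decides the outcome. Irreducible interactions allow success with probability tending to one, while reducible ones allow none. The failure probability is of order $n^{-1/2}$, which cannot be improved on average over phases. If the interaction is known to commute, eq. (13) gives the optimum for every $n$. If exactness is relaxed, any finite environment can be handled deterministically.

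The results rest on the idealizations of Ref. [8]: the same interaction acts on every pair, and all other operations are noiseless. In addition, we require joint local operations on many qudits. We have not bounded the gate complexity of the receiver's measurement, nor determined the best constant $C(w)$.

---

[1] C. H. Bennett, G. Brassard, C. Crépeau, R. Jozsa, A. Peres, and W. K. Wootters, Teleporting an unknown quantum state via dual classical and Einstein-Podolsky-Rosen channels, Phys. Rev. Lett. **70**, 1895 (1993).

[2] C. H. Bennett, G. Brassard, S. Popescu, B. Schumacher, J. A. Smolin, and W. K. Wootters, Purification of noisy entanglement and faithful teleportation via noisy channels, Phys. Rev. Lett. **76**, 722 (1996).

[3] E.-M. Laine, H.-P. Breuer, and J. Piilo, Nonlocal memory effects allow perfect teleportation with mixed states, Sci. Rep. **4**, 4620 (2014).

[4] Z.-D. Liu, O. Siltanen, T. Kuusela, R.-H. Miao, C.-X. Ning, C.-F. Li, G.-C. Guo, and J. Piilo, Overcoming noise in quantum teleportation with multipartite hybrid entanglement, arXiv:2210.14935.

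[5] M. M. Ali, S. Roy, and D. Home, Near perfect noisy quantum teleportation by one-sided environment engineering, arXiv:2602.19103.

[6] R. S. Bhati, M. Studziński, and J. K. Korbicz, Port-based teleportation under pure-dephasing decoherence, arXiv:2602.16513.

[7] T. Harlender and K. Roszak, Transfer and teleportation of system-environment entanglement, arXiv:2107.00895.

[8] K. Roszak and J. K. Korbicz, Purifying teleportation, Quantum **7**, 923 (2023), arXiv:2208.13545.

[9] F. Buscemi, G. Chiribella, and G. M. D'Ariano, Inverting quantum decoherence by classical feedback from the environment, Phys. Rev. Lett. **95**, 090501 (2005).

[10] D. Burgarth and V. Giovannetti, Full control by locally induced relaxation, Phys. Rev. Lett. **99**, 100501 (2007).

[11] M. Navascués, Resetting uncontrolled quantum systems, Phys. Rev. X **8**, 031008 (2018).

[12] D. Trillo, B. Dive, and M. Navascués, A universal quantum rewinding protocol with an arbitrarily high probability of success, arXiv:2205.01131.

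[13] M. Navascués and T. Vértesi, Bond dimension witnesses and the structure of homogeneous matrix product states, Quantum **2**, 50 (2018).

[14] C. H. Bennett, H. J. Bernstein, S. Popescu, and B. Schumacher, Concentrating partial entanglement by local operations, Phys. Rev. A **53**, 2046 (1996).

[15] E. Formanek, A conjecture of Regev about the Capelli polynomial, J. Algebra **109**, 93 (1987).

[16] L. H. Rowen, *Polynomial Identities in Ring Theory* (Academic Press, New York, 1980).

[17] J. Rissanen, Universal coding, information, prediction, and estimation, IEEE Trans. Inf. Theory **30**, 629 (1984).

[18] T. Hiroka, M.-H. Hsieh, and Y. Shirakawa, Universal inductive inference of quantum states, arXiv:2609.36912.

[19] M. Müller-Lennert, F. Dupuis, O. Szehr, S. Fehr, and M. Tomamichel, On quantum Rényi entropies: A new generalization and some properties, J. Math. Phys. **54**, 122203 (2013).

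[20] A. Uhlmann, The "transition probability" in the state space of a ∗-algebra, Rep. Math. Phys. **9**, 273 (1976).

[21] S. A. Amitsur and J. Levitzki, Minimal identities for algebras, Proc. Amer. Math. Soc. **1**, 449 (1950).
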